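# Exact tangent planes of the critical surface for bond percolation on the (4,8²) lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical surface of six-parameter bond percolation on the $(4,8^2)$ lattice exactly to first order, along the faces of the parameter cube where the lattice reduces to the honeycomb. The multilinear formula of Scullard and Ziff misses a single term, which we derive rigorously and in closed form. Its coefficient is positive and is a transcendental function of the probabilities. No critical polynomial, on any basis, can therefore give the whole surface.

---

In bond percolation the edges of a lattice are opened independently, and one asks whether an infinite cluster forms. If each edge of the unit cell has its own probability, the threshold becomes a critical surface. Exact results have come from duality and the star–triangle relation [1–4], and the solved surfaces are zero sets of polynomials of first degree in each probability.

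Scullard and Ziff [5] assumed this linearity for every planar lattice. Their worked example is the $(4,8^2)$ lattice. Let the bonds $p,r,t,s$ surround each square in this order. Let $u$ join the corner between $r$ and $t$ to the opposite corner of a neighbouring square, and let $v$ do the same for the corner between $s$ and $t$. Their prediction is $F=0$, where

$$
\begin{aligned}
F={}&1-pru-stu-psv-rtv-rsuv-ptuv+prsuv+prtuv\\
&+pstuv+rstuv+prstu+prstv-2prstuv .
\end{aligned}\tag{1}
$$

Some reductions of (1) have since been proved [6]. Critical polynomials on larger bases now give the best numerical thresholds [7–9], and Scullard asked whether any finite polynomial is exact [10]. To our knowledge, no exact formula for this surface is available except where it reduces to a solved lattice. Here we find its tangent plane along the face $t=0$, and by symmetry along $p=0$, $r=0$ and $s=0$.

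Put
$$\lambda=\frac\pi3,\qquad [x]=\frac{\sin x}{\sin\lambda},\qquad \varrho(x)=\frac{[x]}{[\lambda+x]},\qquad \omega(x)=[\lambda-x][\lambda+x].$$
For four variables write $x_{ij}=x_i-x_j$ and $\tau_{ij}=x_{ij}/\lambda$, and let $k<l$ be the indices other than $i,j$. Define

$$
H=-\frac1{32\prod_{i<j}\sin x_{ij}}\sum_{i<j}\operatorname{sgn}(ijkl)\,\frac{\sin3x_{kl}}{\sin3x_{ij}}\Big\{Z\big(\tau_{ij}^2+[x_{ij}]^2\big)-2\tau_{ij}N_{ij}\Big\},\tag{2}
$$

where
$$Z=\sum_{j=2}^4\cos(x_1+x_j-x_k-x_l),\qquad N_{ij}=[2x_{ij}]\cos(x_i+x_j-x_k-x_l)+[x_{ij}]\cos x_{kl}.$$
The braces vanish at $x_{ij}=0,\pm\lambda$, and the sum is antisymmetric. Hence $H$ is symmetric, even, and regular when all $|x_{ij}|<2\lambda$.

**Theorem.** *Fix $r,s,u,v\in(0,1)$ with $ru+sv>1$. Define $\alpha,\beta\in(0,\lambda)$ by $\varrho(\alpha)=1-ru$ and $\varrho(\beta)=1-sv$, and put $\sigma=\alpha+\beta<\lambda$. As $t\downarrow0$, the critical value $p_c(t)$ of $p$ satisfies*

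$$F(p_c(t),r,s,t,u,v)=K\,t\,(1-r)(1-s)(1-u)(1-v)+o(t),\tag{3}$$

$$K=\frac{\tfrac23\cos\sigma-H(\alpha,0,0,-\beta)}{[\lambda+\sigma]}-1>0.\tag{4}$$

**Corollary.** *The critical surface lies in no algebraic hypersurface.*

We first express the slope as a ratio of pivotal probabilities. This uses the coupling idea of Garban, Pete and Schramm [11], a differential inequality in the manner of Aizenman and Grimmett [12], and Baxter's Z-invariance [13]. We then compute the ratio on a cylinder. There it obeys a reduced quantum Knizhnik–Zamolodchikov equation, of a kind known for spin chains and Temperley–Lieb models [14–16]. We prove the growth bound that singles out its solution, so no analyticity assumption is made.

Besides the Harris, BK and Reimer [17] inequalities, we use three published results.

- **Box crossing** [4, Theorem 3.1]. On isoradial square lattices and periodic isoradial graphs with bounded angles, primal and dual crossings of rectangles of fixed shape have probability bounded below. For the square lattices the bound depends only on the shape and the angle bound.
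- **Sharpness** [18]. On a periodic lattice, if connectivities do not decay exponentially, then raising all probabilities produces an infinite cluster.
- **Link–spin equivalence** [19]. For generic loop weights, the link representation of the periodic Temperley–Lieb algebra is isomorphic to the twisted six-vertex representation.

We work with loops on a square grid of tiles. Each column and each row carries a rapidity, and a tile has parameter $x=\text{column}-\text{row}\in[0,\lambda)$. With probability $\varrho(x)$ it is in the state $e$, joining its top leg to its right leg and its left leg to its bottom leg. Otherwise it is in the other planar state, $1$.

Colour the corners of the tiles alternately primal and dual. Each tile encodes a bond between its primal corners, which is open if the strands do not separate them. This is isoradial percolation with rhombus angle $3x$. In the Temperley–Lieb algebra with loop weight 1, a tile is
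$$R_i(x)=\frac{[\lambda-x]+[x]e_i}{[\lambda+x]}.$$
It satisfies $R_i(x)R_i(-x)=1$ and the Yang–Baxter equation
$$R_1(x_{12})R_2(x_{13})R_1(x_{23})=R_2(x_{23})R_1(x_{13})R_2(x_{12}).\tag{5}$$

We use two kinds of environment. In the first, all but finitely many columns share a background rapidity, as do the rows, and no tile on a background line has parameter 0. In the second, the columns alternate between $\alpha$ and $0$, and the rows between $0$ and $-\beta$; this is the critical honeycomb. Box crossing holds in both, outside a bounded set.

In the honeycomb, take a $2\times2$ block with primal vertices at the midpoints of its sides, columns $\alpha,0$ from left to right, and rows $0,-\beta$ from top to bottom. It is one cell at $t=0$. Read from its top and right legs, it is $U=R_1(\alpha)R_3(\beta)R_2(\sigma)$. The three factors are the bonds $ru$, $sv$ and $p=\varrho(\sigma)$. The derivatives of the cell with respect to $t$ and $p$ are $X_tU$ and $X_pU$, where

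$$X_t=G(e_2-1)G^{-1},\qquad X_p=\frac{U(e_2-1)U^{-1}}{1-p},\tag{6}$$

and $G=(u+(1-u)e_1)(v+(1-v)e_3)$.

An *insertion* is a linear combination of planar pairings with total weight zero. It either replaces a rectangle of tiles or lies on a horizontal cut across consecutive columns. Let $o$ be the insertion "open minus closed" for one fixed bond.

Let $\Gamma_n$ be a square of radius about $n$ whose outer ring has no tile of parameter 0. For the honeycomb we cut off its two acute corners, leaving a hexagon bounded by six lines. A *state* $\zeta$ on $\partial\Gamma_n$ consists of four legs continued to distant sources, and a planar exterior pairing of the other legs.

Let $E_\zeta[X]$ be the weight, with $X$ inserted, of the event that the source strands pair up so as to join the two primal sectors. The tiles outside a smaller box induce a state on its boundary, unless two source strands meet first. In that case insertions in the smaller box have no effect.

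**Lemma 1.** *As $n\to\infty$, the ratio $E_\zeta[X]/E_\zeta[o]$ converges, uniformly in $\zeta$. In the absence of tiles of parameter 0, the convergence is locally uniform in the rapidities.*

*Proof.* (i) We have $E_\zeta[o]\ge n^{-C}$. Indeed, take a corner beside each source leg, alternately primal and dual, and join these corners to $o$ by disjoint paths of their own colours. Fix boundedly many tiles by hand near $o$ and near the boundary, where the strands can be made to run in parallel. Elsewhere use tubes of linearly growing width. This costs $O(\log n)$ box crossings.

(ii) Call $\Gamma_{2\rho}\setminus\Gamma_\rho$ *bad* if at least four strands cross it and two of them end within $\eta\rho$ of each other. Cover its boundaries by overlapping arcs $I$ of length $2\eta\rho$. If it is bad, then for some $I$ two events occur disjointly: a crossing strand ends in $I$, and a monochrome arm from $I$ crosses the annulus. The second has probability at most $C\eta^\gamma$ for some $\gamma>0$. The probabilities of the first have bounded sum over $I$, by BK. By Reimer's inequality, the annulus is bad with probability at most $\delta=C\eta^\gamma$.

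(iii) Reveal four strands until they first hit $\partial\Gamma_\rho$, and suppose their tips are $\eta\rho$ apart. Each sector between them is bordered by a connected set of one colour. Draw a tube from the unrevealed side into each sector and around one of its tips, using a different tip for each sector. A crossing of the tube in the sector's colour, stopped at the border, uses only unrevealed tiles. So the four sectors extend to prescribed separated positions with probability $c(\eta)>0$. Each further factor 2 in scale costs a constant $c_0$ independent of $\eta$.

(iv) Let $a(\rho)$ be the probability that the source strands reach $\partial\Gamma_\rho$, and $a^*(\rho)$ the probability that they do so with separated tips. By (ii) and (iii),
$$a(\rho)\le a^*(\rho)+\delta a(2\rho),\qquad a(\rho/2^j)\ge c(\eta)c_0^{\,j}a^*(\rho).$$
Take $\delta$ small and $\rho\le C\sqrt n$. Iterate the first inequality out to radius $n$, and absorb the last term using (i). This gives $a(\rho)\le Ca(\rho/2)$. Decreasing $\eta$ then gives $a^*\ge a/2$. In the same way $w^*\ge w/2$, where $w(\rho)$ and $w^*(\rho)$ refer to the four strands leaving $o$.

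(v) Let $\mathcal G$ be the event that exactly four strands cross $\Gamma_{2\rho}\setminus\Gamma_\rho$ and their outer ends are separated. Box crossing and Reimer's inequality give
$$P(\ge4\text{ crossings})\ge c,\qquad P(\ge6)\le(1-c)P(\ge4).$$
With (ii), $\mathcal G$ has probability bounded below, even if the inner ends are also required to be separated. On $\mathcal G$ the annulus defines a state on $\partial\Gamma_\rho$. Let $\nu$ be its unnormalized law, which does not depend on $\zeta$.

Reveal the strands starting from $\partial\Gamma_\rho$, and glue as in (iii). This shows that for $n\ge\rho^2$ the law of the state induced by $\zeta$ dominates $c\,a(4\rho)\nu$. Revealing instead from $\partial\Gamma_{2\rho}$ and gluing to $o$ gives $\nu(E_\cdot[o])\ge c\,w(\rho/2)$. Finally, $E_\zeta[o]\le a(4\rho)w(\rho/2)$.

The ratio at radius $n$ is therefore a weighted mean of the ratios at radius $\rho$, and a fixed fraction of the weight is common to all $\zeta$. Its oscillation contracts by a fixed factor at each step $\rho\to\rho^2$. ∎

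Denote the limit, defined up to a positive factor, by $\Phi(X)$.

**Lemma 2.** $p_c(t)=\varrho(\sigma)-\mu t+o(t)$, *where* $\mu=\Phi(X_tU)/\Phi(X_pU)$.

*Proof.* Fix $\epsilon>0$, and choose $\rho$ so that this ratio is within $\epsilon/2$ of $\mu$ for all states on $\partial\Gamma_\rho$. Consider the crossing of a large rectangle, with all probabilities within $O(t)$ of the honeycomb point. Let $I(b)$ be the probability that the bond $b$ is pivotal.

For a cell farther than $2\rho$ from the boundary, condition on everything outside the cells meeting its box $\Gamma_\rho$. Resetting the inside probabilities to the honeycomb values changes conditional pivotal probabilities by at most $Ct$. It changes nothing unless the crossing is still undecided. In that case, closing the inside $t$-bonds and opening the others one at a time produces a pivotal bond not of type $t$. Hence, for the bonds of this cell,
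$$|I(t)-\mu I(p)|\le\tfrac\epsilon2I(p)+Ct\sum I(b),$$
where the sum is over nearby bonds not of type $t$.

Now move the parameters in the direction $dt=1$, $dp=-\mu\pm\epsilon$, $dr=ds=du=dv=\pm\epsilon$. In the boundary layer, move only by the $\epsilon$-terms, ending at the same point. For small $t$, Russo's formula shows that the crossing probability increases with the upper sign and decreases with the lower sign.

Start from a critical honeycomb point; crossing the boundary layer costs only a constant factor. With the upper sign, the endpoint has primal box crossing, so every larger parameter percolates by sharpness. With the lower sign it has dual box crossing and does not percolate. Adjusting the starting point by $O(\epsilon t)$ gives the claim. ∎

**Lemma 3.** *Suppose two environments have the same lines through a rectangle or cut $Q$, and every column of either exceeds every row of either by an amount in $[0,\lambda)$. Then their functionals $\Phi$ are proportional on $Q$.*

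*Proof.* On each side of $Q$ take $n$ lines of the first environment, followed by $n$ of the second. Extend the columns on each side, above and below this array, by crossings $R(x)$ with $0\le x<\lambda$, until every two have crossed exactly once. Extend the rows likewise. By (5), the array can be slid within these bundles to a position where the lines of the second environment come first.

Choose sources for which a bond in $Q$ can be pivotal; the configuration with all tiles in state $1$ provides them. The same ratio is then a weighted mean over states of either environment. Let $n\to\infty$. ∎

Lemma 3 lets us trade rows for columns. Put a column with the rapidity of the top row of $Q$ immediately to the left of $Q$. The two meet in a tile of parameter 0, which joins them. Let $U_0$ be the product of the tiles in the top row of $Q$.

Inserting $XU$ in $Q$ is then the same as inserting $U_0^{-1}XU_0U'$ in the rectangle with this column added and the top row removed. Here $U'$ is the product of the tiles of the new rectangle. Two such steps turn the honeycomb block into a cut across four columns with rapidities $\alpha,0,0,-\beta$, permuted by $R$-matrices. Between the steps we use Lemma 3, with background rapidities just above $\alpha$ and just below $-\beta$.

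We compute the functional of a cut on a cylinder. Take an even number $N$ of rows of rapidity 0, joined periodically. All columns have rapidity $\lambda/2$ except the $m$ columns through the cut, which have rapidities $x_1,\dots,x_m$. The corner on the cut between the first two is dual. Loops that wind around the cylinder get weight 0.

The commuting column transfer matrices $T(x)$ act on link patterns of a punctured disc. They exchange two classes of patterns, the open and closed sectors of Ref. [8], and $T(\lambda/2)^2$ is primitive on each class. This singles out a pair of eigenvalues $\pm\Lambda(x)$, which are simple at $x=\lambda/2$.

Let $E_0(X)$ be the weight of a primal end-to-end crossing with $X$ inserted, divided by its weight without $X$, in the limit of infinite length. Define $E_1(X)$ with dual crossings. Each is a matrix element between eigenvectors, divided by $\prod\Lambda(x_j)$. Put $W=E_0-E_1$. Then $W(1)=0$, and

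$$W(X\otimes1)=W(X),\qquad W(1\otimes X)=-W(X),\tag{7}$$

$$W\big(R_i(x_{i,i+1})XR_i(x_{i,i+1})^{-1};\dots x_i,x_{i+1}\dots\big)=W(X;\dots x_{i+1},x_i\dots).\tag{8}$$

If the bottom legs of a pattern carry the rapidities in a different order from the top legs, we define $W$ by first multiplying by the $R$-matrices that restore the order.

Note that $R'(x)R(x)^{-1}$ is a constant multiple of $(e-1)/\omega(x)$. Differentiate (5) in $x_1$, multiply by the inverse of (5), and apply (7) and (8). With $b_{ij}=W(e;x_i,x_j)/\omega(x_{ij})$, this gives $b_{12}-b_{13}=b_{13}-b_{12}$. Since $b_{ij}$ is also symmetric, it is a constant $b_N>0$. We write $\langle X\rangle=W(X)/b_N$, and abbreviate $\langle e_1e_3e_2\rangle$ to $\langle132\rangle$.

**Lemma 4.** *We have $b_N\ge cN^{-2}$. For $x_j\in(0,\lambda)$, $\langle X\rangle$ converges locally uniformly, as $N\to\infty$, to a multiple of the planar functional $\Phi$.*

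*Proof.* By box crossing and Harris's inequality, conditioning on $\Gamma_{N/10}$ raises the probability of an end-to-end crossing by at most a constant factor. Steps (iii) and (iv) above give $E_0(o)\ge c\,w(N/10)$: join the primal arms to circuits on either side, and close the dual arms around the cylinder.

When all $x_j=\lambda/2$, a square of side $N$ contains, with probability bounded below, a bond with four arms of length $N/10$. Translation invariance gives $w(N/10)\ge cN^{-2}$, which bounds $b_N$.

Now fix $\rho$ and count the strands crossing $\Gamma_{N/10}\setminus\Gamma_\rho$. If there are fewer than four, $X$ has no effect. If there are exactly four, the exterior either decides the crossing or gives a state on $\partial\Gamma_\rho$, and Lemma 1 applies. By Reimer's inequality, six or more contribute at most $C(\rho)N^{-\gamma}w(N/10)$. Let $N\to\infty$ and then $\rho\to\infty$. The same argument applies to $E_1$, with the opposite sign. ∎

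Relations (7) and (8) fix most amplitudes. Conjugating $e_1$ by $R_2$, and $e_2$ by $R_1$, gives two linear equations. Their solution is

$$
\begin{aligned}
\langle12\rangle&=[x_{13}][\lambda-x_{12}][\lambda+x_{23}],\\
\langle21\rangle&=-[x_{13}][\lambda+x_{12}][\lambda-x_{23}].
\end{aligned}\tag{9}
$$

By (7), $\langle23\rangle$ and $\langle32\rangle$ follow by shifting the indices and changing sign. On four lines, conjugate $e_1e_2$ and $e_2e_1$ by $R_3$, and $e_3e_2$ by $R_1$. Put $g=\langle13\rangle$ and $\sigma=x_1+x_2-x_3-x_4$, which agrees with the earlier $\sigma$ at $(\alpha,0,0,-\beta)$. The three resulting equations say that, for a single function $h$,

$$
\begin{aligned}
\langle123\rangle&=g+[\lambda-x_{12}][\lambda+x_{34}]\,h,\\
\langle321\rangle&=g+[\lambda+x_{12}][\lambda-x_{34}]\,h,\\
\langle132\rangle&=g+[\lambda-x_{12}][\lambda-x_{34}]\,(h+[\lambda+\sigma]),\\
\langle213\rangle&=g+[\lambda+x_{12}][\lambda+x_{34}]\,(h+[\lambda-\sigma]).
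\end{aligned}\tag{10}
$$

We now evaluate (6) at $(\alpha,0,0,-\beta)$, in the limit $N\to\infty$. With $c_1=[\lambda+\alpha]$ and $c_2=[\lambda+\beta]$, we find $-\langle X_p\rangle=[\lambda+\sigma]^2$ and

$$
\begin{aligned}
-\langle X_t\rangle={}&1-c_1^2(1-u)(1-r^2u)-c_2^2(1-v)(1-s^2v)\\
&-c_1c_2(1-u)(1-v)\big\{rs[\lambda+\sigma]+[\lambda-\sigma]+(1-r)(1-s)h\big\}.
\end{aligned}
$$

Substitute $c_1^{-2}=1-ru+r^2u^2$, its analogue for $c_2$, and
$$[\lambda+\sigma]=c_1c_2(ru+sv-rsuv),\qquad[\lambda-\sigma]=c_1c_2(ru+sv-1).$$
For $\mu=\langle X_t\rangle/\langle X_p\rangle$, this gives
$$\partial_tF-\mu\,\partial_pF=-\Big(1+\frac h{[\lambda+\sigma]}\Big)(1-r)(1-s)(1-u)(1-v).$$

By Lemma 2, this is (3) with $K=-1-h/[\lambda+\sigma]$. The difference $\langle13\rangle-\langle132\rangle$ is the amplitude for one bond to be pivotal, so it is positive. The third line of (10) then gives $K>0$. It remains to prove that, in the limit,

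$$h=H-\tfrac23\cos\sigma.\tag{11}$$

Let $\widetilde X$ be the pattern $X$ turned by one leg, so that its top left leg goes to the bottom and its bottom right leg goes to the top. If line 1 runs from top left to bottom right, the relation we need is

$$\langle X\rangle_{(x+\lambda,\,x_2,x_3,x_4)}=-\langle\widetilde X\rangle_{(x_2,x_3,x_4,\,x)}.\tag{12}$$

Give the rows distinct rapidities near 0. Then (12) is exact whenever $x$ equals one of them. Indeed, by (5) that row may be placed next to the cut. A column of rapidity $x$ joins it from one side, as in the trade above, and a column of rapidity $x+\lambda$ joins it from the other. Both members of (12) become the amplitude of the same pattern replacing three tiles of the row. The two cuts are one row apart, which accounts for the sign. Similarly $\Lambda(x)\Lambda(x+\lambda)=1$ at these points. When the row rapidities coalesce, both identities hold to order $N$ at $x=0$.

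Call an error *negligible* if it is smaller than every power of $N$. Put $L=\frac13\log N-2\log\log N$.

**Lemma 5.** *Fix $\delta>0$. Suppose that $|\operatorname{Im}x_j|\le L$ and $-\lambda/2+\delta\le\operatorname{Re}x_j\le3\lambda/2-\delta$. Then $\langle X\rangle$ is holomorphic and $O(N^C)$. After denominators are cleared, (12) holds in this region with negligible error. If moreover $x_2,x_3,x_4$ have fixed generic real differences, $0\le\operatorname{Re}x_1\le\lambda$, and $\eta=|\operatorname{Im}x_{12}|\ge1$, then*
$$|\langle X\rangle|\le CN^2e^{\eta}.\tag{13}$$

*Proof.* Use the six-vertex representation [20] with zero magnetization and twist $\operatorname{diag}(i,-i)$. By [19] and continuity, all traces of products agree with those in the link representation. A column is a product of $N$ matrices $\mathsf L(x)$ with weights $([\lambda-x],[x],1)/[\lambda+x]$.

Since $T(x)^\dagger=T(\lambda-\bar x)$, the projection onto the eigenvalues $\pm\Lambda$ is orthogonal. For even $m$, the numbers $E_i\prod\Lambda(x_j)$ are the eigenvalues of the compression of the operator that adds the cut columns. They are therefore bounded by its norm. Odd $m$ is reduced to even $m$ by adding a column. The operator is a combination of products of monodromy entries, with gauge coefficients $O(\exp\sum_j|\operatorname{Im}x_{jm}|)$.

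The matrix $\mathsf L(x)$ is unitary on $\operatorname{Re}x=0$. By crossing symmetry and Phragmén–Lindelöf, the monodromy entries have norm at most 1 in the strip $0\le\operatorname{Re}x\le\lambda$.

By fusion [21], $\mathsf L(x)\mathsf L(x+\lambda)$ is block triangular. Its singlet block is a scalar of modulus 1. Up to signs and a fixed change of basis, its triplet block is $[x]/\omega(x)$ times a direct sum of scalars $[\lambda-x]$ and matrices
$$\begin{pmatrix}[x]&1\\1&[x+\lambda]\end{pmatrix}.$$
This block is unitary on $\operatorname{Re}x=-\lambda/2$, and crossing symmetry treats $\operatorname{Re}x=\lambda/2$. Hence a pair of columns $x,x+\lambda$ has entries of norm $O(N)$ for $|\operatorname{Re}x|\le\lambda/2$.

Apply this bound to $\Lambda(x)\Lambda(x+\lambda)-1$, and to the difference of the two members of (12) with all eigenvalues and denominators cleared. Any other column outside the strip is paired with an intact column at distance $\lambda$, using (7) and (8). The resulting rational factors are harmless, by the maximum principle. Both functions vanish to order $N$ at $0$, so the Schwarz lemma bounds them by
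$$N^Ce^{C|\operatorname{Im}x|}\,|\tan(3x/2)|^N.$$
This is negligible for $|\operatorname{Re}x|\le\lambda/2-\delta$ and $|\operatorname{Im}x|\le L'=L+\log\log N$.

It remains to bound $\Lambda$ from below in the strip. There $|\Lambda|\le2$. Also $\Lambda(\lambda+iy)=\overline{\Lambda(iy)}$, so on both sides $|\Lambda|=1$ up to height $L'$, with negligible error. Let $\chi$ be the harmonic measure of the rest of the sides. Then $-\log|\Lambda|+\chi\log2$ is superharmonic and, up to a negligible error, nonnegative.

Its value at $\lambda/2$ is $O(e^{-3L'})$, because box crossing gives $\Lambda(\lambda/2)\ge1-C/N$. A zero of $\Lambda$ at height $y$, away from the sides, would contribute at least $ce^{-3|y|}$ to this value. The inversion relation excludes zeros near the sides. So there are no zeros up to height $L+1$, and Harnack's inequality in the strip gives $|\Lambda|\ge c$.

Together with Lemma 4, this proves (13) inside the strip. Outside it, use (12), whose matrices are bounded under the stated conditions. ∎

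We now write (12) in terms of $h$ and $g$. Put $x=x_1$ and $f_\pm=f(x\pm\lambda)$. For $j=2,3,4$ put
$$A_j=[\lambda-x_{1j}],\qquad B_j=[x_{1j}],\qquad C_j=[\lambda+x_{1j}],$$
and let $P=B_2B_3B_4$ and $\Pi=\prod_jA_jC_j$.

Take $X=e_2-e_3e_2$. Then $\widetilde X=e_1e_3-e_2e_1e_3$ is annihilated on the left by every $e_i$. So the $R$-matrices on the right of (12) act as the scalar $\prod C_j/B_j$. On the left of (12), use

$$
\begin{aligned}
A_2A_3A_4\,e_2R_3(x_{41})R_2(x_{31})R_1(x_{21})={}&[\lambda+x_{34}](C_2e_2-B_2e_2e_1)\\
&-B_4C_3(C_2e_2e_3-B_2e_2e_1e_3).
\end{aligned}
$$

With (9) and (10), we obtain

$$\frac\Pi P\,(h_-+[\lambda+\sigma])=g+C_2(C_3C_4+B_3B_4)h+J,\tag{14}$$

$$J=C_2\Big(B_3[\lambda-x_{23}]-\frac{A_3A_4}{B_2}[\lambda+x_{23}][\lambda+x_{24}]+B_4C_3[\lambda-\sigma]\Big).$$

The reflected pattern gives a second equation, (14′). It is (14) with $h_+$ in place of $h_-$, and with the sign of every rapidity difference reversed in the coefficients.

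Choose the origin so that $x_2+x_3+x_4=0$. Put $S=\sin3x$ and $D=\sum_j\sin(x+2x_j)$. Then $Z=D'$, the quantity $\Omega=D^2+Z^2$ is independent of $x$, and $P=2(D-S)/3\sqrt3$. Subtract (14′) from (14) and expand $J$. For $Y=P(h+\frac23\cos\sigma)$, the result is

$$
\begin{aligned}
\mathcal MY&\equiv(S+D_+)Y_-+(S+D_-)Y_++(S+2D)Y\\
&=\frac{\sqrt3}9\Big(\Omega\cos3x+Z+2\sum_j\cos x_{1j}\cos3x_{kl}\Big).
\end{aligned}\tag{15}
$$

If $q_+=-q$, then

$$
\begin{aligned}
\mathcal M(qZ)&=0,&\mathcal M(qD)&=\tfrac32q\Omega,\\
\mathcal M(qS)&=3qS(S+D),&\mathcal M(qxZ/\lambda)&=\tfrac{\sqrt3}2q(2SD+\Omega).
\end{aligned}\tag{16}
$$

So the homogeneous equation has the solutions $qf_1$ and $qf_2$, where
$$f_1=Z,\qquad f_2=\frac{xZ}\lambda-\frac{S+(1-2S^2/\Omega)D}{\sqrt3}.$$

We next check that $Y=PH$ solves (15). Call the sum in (2) $\Sigma$. Then $PH=-\Sigma/(12\sqrt3\,V)$, where $V=\sin x_{23}\sin x_{24}\sin x_{34}$.

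At $x_1=x_2+\lambda$ the $\tau$'s cancel. With $a=x_{23}$ and $b=x_{24}$, what remains is

$$
\begin{aligned}
\Sigma=-\tfrac2{\sqrt3}\big\{&\sin3(b-a)\,[\cos(a+b+\lambda)-\cos(a-b)]\\
&+\sin3b\,\sin(b+\tfrac\lambda2)-\sin3a\,\sin(a+\tfrac\lambda2)\big\},
\end{aligned}
$$

where the square brackets are ordinary ones. This equals $\frac{64}3\cos x_{34}\prod\sin x_{ij}$. By symmetry,

$$H=-\tfrac23\cos x_{kl}\quad\text{at }x_1=x_j\pm\lambda.\tag{17}$$

Next, $\sqrt3N_{1j}=S+D-2\sin3x_j\cos x_{1j}$, while $N_{kl}$ has degree one in $x$. By (16), the terms of $\mathcal M\Sigma$ that contain a $\tau$ add up to
$$-2\sqrt3\sum_j(-1)^j\big(\tau_{1j}\sin3x_{kl}\sin(3x+3x_j)-\tau_{kl}\sin3x_{1j}\sin3x_j\big)=0.$$

The remainder is a rational trigonometric function. It has no poles, because $\Sigma$ is regular at $x_{1j}=0,\pm\lambda$ and its simple poles at $\pm2\lambda$ meet zeros of $S+D_\mp$. Its leading term comes from $Z[x_{1j}]^2$ and equals $-4V\Omega\cos3x$. The two sides of (15) therefore differ by a trigonometric polynomial of degree one. By (17) this vanishes at $x_2,x_3,x_4$, so it is zero.

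Let $h^*=H-\frac23\cos\sigma$, and define $g^*$ by (14). Then $(h^*,g^*)$ satisfies both (14) and (14′). By (17), both functions are holomorphic for $|\operatorname{Re}x_{1j}|<2\lambda$. At height $\eta$ they are $O(\eta^2e^\eta)$ and $O(\eta^2e^{4\eta})$ respectively.

We finally show that this is the physical solution. Put $x_j=y+\epsilon_j$ for $j=2,3,4$, with fixed generic $\epsilon_j\in(-\lambda/2,\lambda/2)$. Let $\hat h=h-h^*$ and $\hat g=g-g^*$. For $i=1,2$ define

$$G_i(x,y)=P\Big\{f_i\big(\hat g+C_2(C_3C_4+B_3B_4)\hat h\big)-(f_i)_-\,C_2C_3C_4\,\hat h\Big\}.\tag{18}$$

This is the Casoratian $\kappa_i\hat h_--(\kappa_i)_-\hat h$ of $\hat h$ with the homogeneous solution $\kappa_i=\Pi f_i$, where $\hat h_-$ is taken from (14). It is unchanged by the turn (12). By Lemma 5, $G_i$ is $\lambda$-periodic in $x$, with negligible error.

It is also periodic in $y$. To see this, reverse the order of the bottom legs. Four turns then rotate a pattern by $180^\circ$, which is an exact symmetry of the cylinder. Turning lines 2, 3 and 4 is thus equivalent to turning line 1 backwards and shifting all rapidities by $\lambda$. Neither operation changes $G_i$.

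Expand $G_i$ on the real period square in the functions $e^{6i(kx+ly)}$. Shift both contours to heights $\pm L$. The bound $O(N^C)$ shows that $G_i$ is a trigonometric polynomial of bounded degree, up to an error tending to 0 in $L^2$.

By Lemmas 3 and 4, $G_i$ converges on an open real set to a function of $x-y$. Its coefficients therefore converge, and only those with $l=-k$ survive.

For these coefficients, shift $x$ and $y$ in opposite directions. Then $\eta=2L$, and $N^2=e^{3\eta}$ up to powers of $\eta$. Up to such powers, (10) and (13) give
$$|\hat g|\le e^{4\eta},\qquad|\hat h|\le e^{3\eta},\qquad|G_1|\le e^{10\eta},\qquad|G_2|\le e^{16\eta}.$$
The $k$th coefficient gains a factor $e^{-6|k|\eta}$. In the limit, $G_1$ therefore contains only the modes $|k|\le1$, and $G_2$ only the modes $|k|\le2$.

The factor $P$ in (18) gives $G_1$ three zeros per period, so $G_1=0$. It follows that $G_2$ is $\hat h/\kappa_1$ times the Casoratian of $\kappa_1$ and $\kappa_2$. That Casoratian is periodic and not identically zero. It contains the factor $P_+^2$, so by periodicity it has double zeros at $x_2,x_3,x_4$.

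At these points $\hat h$ is finite and $\kappa_1\ne0$. Hence $G_2$ has six zeros per period, whereas its degree allows only four. So $G_2=0$ and $\hat h=0$. Continuity removes the genericity assumption. This proves (11), and with it the Theorem. ∎

To prove the Corollary, suppose the critical surface lay in an algebraic hypersurface. The closure of the percolating region would be the closure of a union of components of the complement of that hypersurface, and so would be semialgebraic. By (3) and the Tarski–Seidenberg theorem, $K$ would be semialgebraic in $ru$ and $sv$.

But (2) is a quadratic polynomial in $x_1$ whose coefficients are rational in $e^{ix_1}$. Its leading coefficient is a nonzero constant times
$$\frac{Z\,\omega(x_{23})\omega(x_{24})\omega(x_{34})}{\prod_j\sin x_{1j}\sin3x_{1j}},$$
which does not vanish identically at $(\alpha,0,0,-\beta)$. Such a function is not algebraic in $\varrho(\alpha)$. ∎

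In conclusion, we have the exact tangent plane of the $(4,8^2)$ critical surface along its honeycomb faces. Equation (3) shows that the linear formula overestimates the threshold there, and it explains why the error is so small. At the isotropic honeycomb point $\alpha=\beta=\pi/9$ with $r=s=u=v$, evaluating (4) gives $K\approx0.118$. The true slope $-dp_c/dt$ is then $0.5515$, against $0.5513$ from (1). The result is of first order in $t$. It does not determine the homogeneous threshold, nor decide whether that number is algebraic.
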